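\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ld}{\lambda}
\newcommand{\Ld}{\Lambda}
\newcommand{\D}{\nabla}
\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\osc}{\operatorname*{osc}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Harnack inequality on manifolds]
{A short proof of the Harnack inequality for operators of $p$-Laplacian type on Riemannian manifolds}
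\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Soojung Kim's Harnack inequalities for viscosity solutions of the $p$-Laplace equation and of its fully nonlinear analogues on Riemannian manifolds, under the original curvature assumptions and for all $1<p<\infty$ at once. Dilating a test function, instead of sliding it, bounds the measure of a superlevel set by that of the layer just below it. This one estimate replaces the barrier, the covering lemma and the $L^\epsilon$-estimate. Neither the solution nor the operator is regularized.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a new proof of the Harnack inequality for viscosity solutions of degenerate and singular equations modeled on
$$\Delta_pu=|\D u|^{p-2}\left(\Delta u+(p-2)\frac{\langle D^2u\,\D u,\D u\rangle}{|\D u|^2}\right)=f,\qquad 1<p<\infty,$$
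on a Riemannian manifold. Weak solutions of the model equation can be treated by Moser iteration; see \cite{RSV,WxZ} for the case $f=0$. Its fully nonlinear analogues have no divergence structure and belong to the theory of Krylov and Safonov \cite{KS,Sa}.

Cabr\'e \cite{Ca} carried that theory over to manifolds of nonnegative sectional curvature, by touching the solution with squared distance functions. His curvature assumption was relaxed by Seick Kim \cite{K} and by Wang and Zhang \cite{WZ}. The results for operators of $p$-Laplacian type are due to Soojung Kim \cite{Kim}. The proof there begins with Aleksandrov--Bakelman--Pucci (ABP) type estimates, obtained separately for $p\ge2$ and for $p<2$ by sliding a power of the distance. The solution is regularized, and so is the operator when $p<2$. A barrier and a covering lemma then lead to an $L^\epsilon$-estimate, and this leads to the Harnack inequality. A measure estimate, a barrier and a covering are the three standard ingredients of such proofs; see \cite[Section 1]{LMM} for a recent account.

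We use only a measure estimate, but one of a different kind. Let $v$ be a positive supersolution, let $y$ be a point with $v(y)>t$, and let $d_y$ be the distance from $y$. We keep the height of the test function
$$t\,(1-d_y/\rho)_+^2$$
fixed, and increase its radius $\rho$ until it touches $v$ from below. At the contact point the equation bounds the sum of two nonnegative terms, see \eqref{eq-key}. The bound on the first term says that the contact occurs at a height comparable to $t$. The bound on the second controls the Jacobian of the map from $y$ to the contact point. Both bounds are independent of $\rho$, so all scales are handled together, and the area formula gives
\begin{equation}\label{eq-intro}
|\{v>t\}\cap B_r|\le C\,|\{\sigma t\le v<t\}\cap B_{7r}|\qquad\text{for } t>4\inf_{B_{2r}}v .
\end{equation}
The layers belonging to the levels $t,\sigma t,\sigma^2t,\dots$ are disjoint. Hence a supersolution that exceeds $t$ on half of $B_r$ exceeds a fixed multiple of $t$ on all of $B_{2r}$. The Harnack inequality follows directly from this.

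The closest earlier arguments are those of Imbert and Silvestre \cite{IS} and of Mooney \cite{M}, both in $\R^n$ and both related to Savin's sliding paraboloids \cite{S}. From \cite{IS} we take two ideas: to use the equation only where the gradient is large, and to place the singular tip of the test function in a superlevel set. That proof, whose extension to manifolds is indicated in \cite{Kim}, uses all three standard ingredients. Mooney removed the covering argument for uniformly elliptic equations, by showing that each doubling of the opening of the paraboloids produces new contact points; Sen \cite{Se} treats the parabolic case. Estimate \eqref{eq-intro} is an analogue of Mooney's measure estimate, with level sets in place of contact sets. His weak Harnack inequality still needs a radial barrier \cite[Lemma 6.1]{M}, an induction over expanding balls and inf-convolutions, and it rests on Euclidean convex analysis. Three further devices used below are borrowed. Counting disjoint layers goes back to De Giorgi \cite{DG}. Differentiating an infimum of distance functions to compute a Jacobian comes from optimal transport \cite{CMS}. The passage from a growth lemma to the Harnack inequality is that of Krylov and Safonov; see \cite{Sa,FS}.

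We now state the results, which are Theorems 1.1 and 1.4 of \cite{Kim}. In all that follows $M$ is a complete connected smooth Riemannian manifold of dimension $n$, and $B_r(z)$ is an open geodesic ball. We fix $1<p<\infty$, $\kappa\ge0$, $z_0\in M$ and $0<R\le R_0$.

\begin{thm}[Harnack inequality]\label{thm-1}
Suppose that $\Ric\ge-(n-1)\kappa$. Every nonnegative viscosity solution of $\Delta_pu=f$ in $B_{2R}(z_0)$ satisfies
$$\sup_{B_R(z_0)}u\le C\left(\inf_{B_R(z_0)}u+R^{\frac p{p-1}}\|f\|_{L^\infty(B_{2R}(z_0))}^{\frac1{p-1}}\right)$$
with $C=C(n,p,\sqrt\kappa R_0)$.
\end{thm}

For $0<\ld\le\Ld$, the Pucci operators $\cM^-_{\ld,\Ld}(S)$ and $\cM^+_{\ld,\Ld}(S)$ are the minimum and the maximum of $\tr(aS)$ over symmetric $a$ with $\ld{\bf I}\le a\le\Ld{\bf I}$. If $\cR$ is the curvature tensor and $e$ is a unit vector, the Ricci transform is the symmetric map $\cR(e)\xi=\cR(\xi,e)e$. Its trace is $\Ric(e,e)$.

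\begin{thm}[Harnack inequality, nonlinear operators]\label{thm-2}
Suppose that
\begin{equation}\label{eq-curv}
\cM^-_{\ld,\Ld}(\cR(e))\ge-(n-1)\kappa\quad\text{for all unit vectors }e\in TM.
\end{equation}
Let $\beta,C_0\ge0$, and let $u\ge0$ satisfy
\begin{align*}
|\D u|^{p-2}\cM^-_{\ld,\Ld}(D^2u)-\beta|\D u|^{p-1}&\le C_0,\\
|\D u|^{p-2}\cM^+_{\ld,\Ld}(D^2u)+\beta|\D u|^{p-1}&\ge-C_0
\end{align*}
in $B_{2R}(z_0)$ in the viscosity sense. Then
$$\sup_{B_R(z_0)}u\le C\left(\inf_{B_R(z_0)}u+R^{\frac p{p-1}}C_0^{\frac1{p-1}}\right)$$
with $C=C(n,p,\ld,\Ld,\sqrt\kappa R_0,\beta R_0)$.
\end{thm}

The Liouville theorem and the H\"older estimates of \cite{Kim} follow from these inequalities in the usual way. The integral ABP inequalities and the $L^\epsilon$-estimates, which are intermediate steps in \cite{Kim}, are neither used nor reproved.

Section \ref{sec-pre} lists the facts that we quote, none of which involves the equation. Section \ref{sec-visc} extracts what we need from the viscosity inequalities. We prove \eqref{eq-intro} in Section \ref{sec-abp}, the growth lemma in Section \ref{sec-growth}, and both theorems in Section \ref{sec-harnack}.

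\section{Preliminary: distance and volume}\label{sec-pre}

In the setting of Theorem \ref{thm-1} we put $\ld=\Ld=1$ and $\beta=0$, so that \eqref{eq-curv} holds in both settings. A constant is called \emph{universal} if it depends only on $n,p,\ld,\Ld,\sqrt\kappa R_0$ and $\beta R_0$. We write $|\cdot|$ for the Riemannian measure and $\Cut(y)$ for the cut locus of $y$. The condition $x\notin\Cut(y)\cup\{y\}$ is symmetric in $x$ and $y$. When it holds, $d$ is smooth near $(x,y)$ and $\exp_y^{-1}x=-d(x,y)\D d_x(y)$.

Condition \eqref{eq-curv} implies $\Ric\ge-(n-1)\kappa/\ld$. The volume comparison theorems \cite[Chapter III]{Ch} therefore give the following.

\begin{thm}[Bishop--Gromov]\label{thm-BG}
There is a universal $\cD$ such that, for all $y\in M$,
\begin{enumerate}[(i)]
\item $|\det d(\exp_y^{-1})(x)|\ge1/\cD$ if $x\notin\Cut(y)$ and $d(x,y)\le R_0$;
\item $|B_{7r}(y)|\le\cD\,|B_r(y)|$ if $0<r\le R_0$.
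\end{enumerate}
\end{thm}

We also need a crude form of the Laplacian comparison for the Pucci operator; compare \cite[Lemma 2.1]{K}.

\begin{lemma}\label{lem-comp}
If $x\notin\Cut(y)\cup\{y\}$ and $l=d(x,y)$, then
$\cM^+_{\ld,\Ld}(D^2d_y(x))\le n(\Ld+\kappa l^2)/l$.
\end{lemma}

\begin{proof}
Write $\cM^+_{\ld,\Ld}(D^2d_y(x))=\sum a_i\langle D^2d_y(x)e_i,e_i\rangle$ with an orthonormal basis $(e_i)$ and $a_i\in[\ld,\Ld]$. Transport the $e_i$ in parallel along the minimizing geodesic $\gamma:[0,l]\to M$ from $y$ to $x$. The curve $s\mapsto\exp_{\gamma(s)}(\tau se_i/l)$ joins $y$ to $\exp_x\tau e_i$, so the second variation of length gives
$$\langle D^2d_y(x)e_i,e_i\rangle\le\frac1l-\int_0^l\frac{s^2}{l^2}\langle\cR(\dot\gamma)e_i,e_i\rangle\,ds.$$
Multiply by $a_i$ and sum, noting that $\sum a_i\langle\cR(\dot\gamma)e_i,e_i\rangle\ge-(n-1)\kappa$ by \eqref{eq-curv}.
\end{proof}

The remaining facts are qualitative, and their constants do not enter our estimates. A function $h$ is \emph{$C$-semiconcave} in an open set if $h(\gamma(s))-Cs^2$ is concave along every unit speed geodesic $\gamma$ in that set. A finite-valued infimum of $C$-semiconcave functions is $C$-semiconcave.

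\begin{lemma}[{\cite[Lemma 3.12 and Proposition 2.5]{CMS}}]\label{lem-CMS}\leavevmode
\begin{enumerate}[(i)]
\item For each bounded open $U\subset M$ there is $C$ such that all the functions $d_x^2$, $x\in U$, are $C$-semiconcave in $U$.
\item If $y\in\Cut(x)$, then
$$\liminf_{\eta\to0}\frac{d_x^2(\exp_y\eta)+d_x^2(\exp_y(-\eta))-2d_x^2(y)}{|\eta|^2}=-\infty.$$
\end{enumerate}
\end{lemma}

\begin{thm}[Aleksandrov--Bangert; {\cite{B}, \cite[Theorem 14.1]{V}}]\label{thm-AB}
Let $h$ be locally semiconcave in an open set $E\subset M$. There is a Borel set $E'\subset E$ of full measure such that, at each $y\in E'$,
$$h(\exp_y\eta)=h(y)+\langle\D h(y),\eta\rangle+\tfrac12\langle D^2h(y)\eta,\eta\rangle+o(|\eta|^2)$$
for a symmetric map $D^2h(y)$, and the vector field $\D h|_{E'}$ is differentiable at $y$ with covariant derivative $D^2h(y)$.
\end{thm}

Finally, let $E'$ be a Borel set of full measure in an open set, and let $X:E'\to M$ be injective and differentiable, relative to $E'$, at every point. Then $E'$ is a countable union of measurable sets on which $X$ is Lipschitz, and the area formula \cite[3.1.8 and 3.2.5]{F} reads
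\begin{equation}\label{eq-area}
|X(G)|=\int_G|\det dX|\qquad\text{for every Borel set }G\subset E'.
\end{equation}

\section{Viscosity solutions at points of large gradient}\label{sec-visc}

For a continuous function $u$, we write $(\zeta,S)\in\cJ^{2,-}u(x)$ if $S$ is symmetric and
$$u(\exp_x\xi)\ge u(x)+\langle\zeta,\xi\rangle+\tfrac12\langle S\xi,\xi\rangle+o(|\xi|^2)\quad\text{as }\xi\to0.$$
Of a viscosity supersolution we require only that it be continuous and that the differential inequality hold for all such pairs with $\zeta\ne0$. Subsolutions are treated symmetrically. This requirement follows from the usual definition, and also from the definition of Birindelli and Demengel \cite{BD} adopted in \cite{Kim}: test with the quadratic polynomial given by $(\zeta,S-\ve{\bf I})$ and let $\ve\to0$.

In the settings of Theorems \ref{thm-1} and \ref{thm-2} respectively, define
\begin{align*}
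F(\zeta,S)&=\tr S+(p-2)\langle S\zeta,\zeta\rangle/|\zeta|^2,&\nu&=\min\{1,p-1\},\\
F(\zeta,S)&=\cM^-_{\ld,\Ld}(S),&\nu&=\ld.
\end{align*}
In the first setting let $C_0=\sup|f|$; Remark \ref{rmk-ess} shows that the essential supremum serves equally well. In both settings $u$ and $-u$ are viscosity supersolutions of
\begin{equation}\label{eq-super}
|\D v|^{p-2}F(\D v,D^2v)-\beta|\D v|^{p-1}\le C_0.
\end{equation}
Moreover, for $m>0$ and $P\ge0$,
\begin{equation}\label{eq-ell}
F(m\zeta,mS)=mF(\zeta,S),\qquad F(\zeta,S+P)\ge F(\zeta,S)+\nu\tr P.
\end{equation}

\begin{definition}
For an open set $\Omega$, let $\cS(\Omega)$ be the class of positive $v\in C(\Omega)$ such that
\begin{equation}\label{eq-class}
F(\zeta,S)\le(\beta+1/R)|\zeta|\quad\text{whenever }(\zeta,S)\in\cJ^{2,-}v(x)\text{ and }R|\zeta|>v(x).
\end{equation}
\end{definition}

This class is invariant under multiplication by positive constants. The next lemma disposes of the factor $|\D u|^{p-2}$ and of the source term.

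\begin{lemma}\label{lem-class}
Let $u$ be as in either theorem, let $k>R^{\frac p{p-1}}C_0^{\frac1{p-1}}$, and let $v=a\pm u$ with $a\in\R$. If $v\ge k$ in an open set $\Omega\subset B_{2R}(z_0)$, then $v\in\cS(\Omega)$.
\end{lemma}

\begin{proof}
If $R|\zeta|>k$, then $C_0\le|\zeta|^{p-1}/R$. Divide \eqref{eq-super} by $|\zeta|^{p-2}$.
\end{proof}

We shall use \eqref{eq-class} only through the following two lemmas.

\begin{lemma}\label{lem-trace}
Let $v\in\cS(\Omega)$ and $x\in\Omega\setminus\Cut(y)$, with $0<l:=d(x,y)\le R$. Suppose that
$$\big(-m\D d_y(x),\ m(P-D^2d_y(x))\big)\in\cJ^{2,-}v(x),\qquad P\ge0,\qquad Rm>v(x).$$
Then $l\tr P\le L$, where $L:=(1+\beta R_0+n\Ld+n\kappa R_0^2)/\nu$ is universal.
\end{lemma}

\begin{proof}
We have $F(-\D d_y,-D^2d_y)=-\cM^+_{\ld,\Ld}(D^2d_y)$ in both settings; in the first this is because $D^2d_y\,\D d_y=0$. Hence \eqref{eq-ell} and \eqref{eq-class} give $\nu\tr P\le\beta+1/R+\cM^+_{\ld,\Ld}(D^2d_y(x))$. Apply Lemma \ref{lem-comp}.
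\end{proof}

The second lemma is the familiar fact that a supersolution has no convex corner; compare \cite[Lemma 3.1]{M}.

\begin{lemma}\label{lem-corner}
Suppose that $\vp_1,\vp_2$ are smooth near $x$ and touch $v\in\cS(\Omega)$ from below at $x$, and that $R|\D\vp_1(x)|>v(x)$. Then $\D\vp_1(x)=\D\vp_2(x)$.
\end{lemma}

\begin{proof}
Let $\psi=\vp_2-\vp_1$, and fix $s\in(0,1)$ so small that $\zeta=\D(\vp_1+s\psi)(x)$ satisfies $R|\zeta|>v(x)$. For each $N>0$, the function $\vp_1+(s+N\psi)\psi$ lies between $\vp_1$ and $\vp_2$ near $x$, so it touches $v$ from below at $x$. Its gradient there is $\zeta$, and its Hessian is $D^2(\vp_1+s\psi)+2N\,\D\psi\otimes\D\psi$. Unless $\D\psi(x)=0$, this contradicts \eqref{eq-ell} and \eqref{eq-class} for large $N$.
\end{proof}

\section{An ABP type estimate}\label{sec-abp}

In this section and the next, $0<8r\le R$, and balls written without a center have a common center $z\in M$.

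\subsection{Contact points and the Jacobian estimate}
Let $v\in\cS(B_{8r})$ satisfy $\inf_{B_{2r}}v<1/4$. Put
$$E=\{v>1\}\cap B_r,\qquad K=\{v<1\}\cap B_{8r},\qquad w=1-\sqrt v,$$
so that $E$ and $K$ are open and $0<w<1$ on $K$.

\begin{definition}[Contact points]
For $y\in E$ let
$$\rho(y)=\inf_{x\in K}\frac{d(x,y)}{w(x)},\qquad\vp_y=\Big(1-\frac{d_y}{\rho(y)}\Big)_+^2.$$
A point $x\in K$ at which the infimum is attained is a \emph{contact point} of $y$.
\end{definition}

Since $w>1/2$ somewhere in $B_{2r}$, we have $\rho(y)<6r$. A minimizing sequence thus eventually satisfies $d(x_j,y)<6r\,w(x_j)$, and it has a limit point $x\in\overline B_{6r}(y)\subset B_{7r}$. As $v(x)\le1<v(y)$, we get $0<d(x,y)\le6r\,w(x)$, and so $x\in K$. Consequently $\rho(y)>0$, contact points exist, and they all lie in $B_{7r}$. By the definition of $\rho$, the function $\vp_y$ touches $v$ from below at each of them.

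Set $h=\log\rho$ and $c(x,y)=\log d(x,y)$. Then
\begin{equation}\label{eq-two}
\log w(x')\le c(x',y')-h(y')\qquad\text{for all }x'\in K,\ y'\in E,
\end{equation}
with equality exactly when $x'$ is a contact point of $y'$. Near any point of $E$ the functions $d_x^2$, $x\in K$, are uniformly semiconcave by Lemma \ref{lem-CMS}(i), and they are uniformly bounded away from zero. Their logarithms are then uniformly semiconcave as well. Hence $h=\inf_{x\in K}\{c(x,\cdot)-\log w(x)\}$ is locally semiconcave in $E$, although $v$ is merely continuous. Let $E'\subset E$ be the set that Theorem \ref{thm-AB} provides for $h$.

\begin{prop}[Jacobian estimate]\label{prop-jac}
Let $\sigma=(1+L)^{-2}$ and $C_1=\cD(L/n)^n$.
\begin{enumerate}[(a)]
\item Each $y\in E'$ has exactly one contact point $X(y)$, and $X(y)\notin\Cut(y)$. The map $X:E'\to M$ is differentiable, relative to $E'$, at every point.
\item For each $y\in E'$ we have $v(X(y))\ge\sigma$ and $|\det dX(y)|\ge1/C_1$.
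\item $X$ is injective.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $x$ be a contact point of $y\in E'$. By \eqref{eq-two}, $d_x^2\ge w(x)^2e^{2h}$ in $E$, with equality at $y$. The right side has a second order expansion at $y$, so Lemma \ref{lem-CMS}(ii) shows that $y\notin\Cut(x)$. Thus $c$ is smooth near $(x,y)$. Since $c(x,\cdot)-h$ has a minimum at $y$,
\begin{equation}\label{eq-first}
\D h(y)=\D_yc(x,y)=-\frac{\exp_y^{-1}x}{|\exp_y^{-1}x|^2},\qquad A:=D_y^2c(x,y)-D^2h(y)\ge0.
\end{equation}
In particular $\D h(y)\neq0$ and $x=\exp_y\big(-\D h(y)/|\D h(y)|^2\big)$. This formula gives uniqueness and, by Theorem \ref{thm-AB}, differentiability.

\smallskip
(b) Write $x=X(y)$, $l=d(x,y)$ and $\omega=w(x)=l/\rho(y)\in(0,1)$. Note that $l<\rho(y)<R$. Let $T:T_xM\to T_yM$ be the differential at $x$ of the map $x'\mapsto\D_yc(x',y)$. This map is $\exp_y^{-1}$ followed by the inversion $\eta\mapsto-\eta/|\eta|^2$, whose differential at a vector of length $l$ is $l^{-2}$ times an isometry. Also, differentiating the identity $\D h(y')=\D_yc(X(y'),y')$ at $y'=y$ gives $T\,dX(y)=-A$. With Theorem \ref{thm-BG}(i) we obtain
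\begin{equation}\label{eq-det}
|\det T|\ge\frac1{\cD\,l^{2n}},\qquad|\det dX(y)|=\frac{\det A}{|\det T|}.
\end{equation}

To bound $\det A$ from below, we move both points in \eqref{eq-two}. For $x'=\exp_x\xi$ and $y'=\exp_y\eta$, Taylor's formula and \eqref{eq-first} give
$$\log w(x')\le c(x',y)-h(y)+\langle T\xi,\eta\rangle+\tfrac12\langle A\eta,\eta\rangle+o(|\xi|^2+|\eta|^2).$$
Fix $\ve>0$, and put
$$\eta=-(A+\ve{\bf I})^{-1}T\xi,\qquad Q=T^*(A+\ve{\bf I})^{-1}T\ge0.$$
Then $\langle T\xi,\eta\rangle+\frac12\langle A\eta,\eta\rangle\le-\frac12\langle Q\xi,\xi\rangle$. Taking exponentials, we find
$$w(x')\le\frac{d_y(x')}{\rho(y)}-\frac\omega2\langle Q\xi,\xi\rangle+o(|\xi|^2).$$
The right side is less than $1$ for small $\xi$, and $v=(1-w)^2$. Hence
\begin{equation}\label{eq-jet}
v(x')\ge\vp_y(x')+\omega(1-\omega)\langle Q\xi,\xi\rangle+o(|\xi|^2).
\end{equation}
At the point $x$ we have
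\begin{equation}\label{eq-grad}
\D\vp_y=-m\D d_y,\qquad m:=\frac{2\sqrt{v(x)}}{\rho(y)}=\frac{2\omega(1-\omega)}l,
\end{equation}
and $D^2\vp_y=-mD^2d_y+2\omega^2l^{-2}\,\D d_y\otimes\D d_y$. Moreover $Rm>v(x)$, because $\rho(y)<R$ and $v(x)<1$. So \eqref{eq-jet} says that Lemma \ref{lem-trace} applies with
$$P=\frac{\omega}{l(1-\omega)}\,\D d_y\otimes\D d_y+lQ,$$
and that lemma yields
\begin{equation}\label{eq-key}
\frac\omega{1-\omega}+l^2\tr Q\le L.
\end{equation}
Both terms on the left are nonnegative. The bound on the first gives $v(x)=(1-\omega)^2\ge\sigma$. The bound on the second and the arithmetic-geometric mean inequality give
$$\frac{|\det T|^2}{\det(A+\ve{\bf I})}=\det Q\le\Big(\frac L{nl^2}\Big)^n.$$
Letting $\ve\to0$ and using \eqref{eq-det}, we conclude that
$$|\det dX(y)|\ge(n/L)^n\,l^{2n}|\det T|\ge1/C_1.$$

(c) Suppose that $X(y_1)=X(y_2)=x$. By (a), $\vp_{y_1}$ and $\vp_{y_2}$ are smooth near $x$, and we have just seen that $R|\D\vp_{y_1}(x)|>v(x)$. By Lemma \ref{lem-corner} their gradients at $x$ agree. Since $\omega=w(x)$ is the same for both, \eqref{eq-grad} shows that $d_{y_1}(x)=d_{y_2}(x)$ and $\D d_{y_1}(x)=\D d_{y_2}(x)$. Thus $\exp_x^{-1}y_1=\exp_x^{-1}y_2$, and $y_1=y_2$.
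\end{proof}

\subsection{The measure estimate}

\begin{thm}[ABP type estimate]\label{thm-abp}
If $v\in\cS(B_{8r})$ and $t>4\inf_{B_{2r}}v$, then
$$|\{v>t\}\cap B_r|\le C_1\,|\{\sigma t\le v<t\}\cap B_{7r}|.$$
\end{thm}

\begin{proof}
Replacing $v$ by $v/t$, we may take $t=1$. By Proposition \ref{prop-jac}, $X$ maps $E'$ injectively into $\{\sigma\le v<1\}\cap B_{7r}$, and \eqref{eq-area} gives $|E|=|E'|\le C_1|X(E')|$.
\end{proof}

\begin{remark}\label{rmk-ess}
Suppose that in Theorem \ref{thm-1} the real-valued function $f$ satisfies $|f|\le C_0$ only outside a Borel null set $Z$. At points of $Z$, condition \eqref{eq-class} then holds with $\beta$ replaced by a finite number depending on the point. This suffices for Lemma \ref{lem-corner}, and for the proof of (b) to give $\det dX\ne0$ on all of $E'$. By \eqref{eq-area}, $X^{-1}(Z)$ is a null set and can be removed from $E'$. Theorem \ref{thm-abp} and its consequences therefore hold with the same constants.
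\end{remark}

\section{A growth estimate}\label{sec-growth}

\begin{lemma}\label{lem-growth}
There is a universal $\theta\in(0,1)$ with the following property. If $v\in\cS(B_{8r})$, $t>0$ and $|\{v>t\}\cap B_r|\ge\frac12|B_r|$, then $v>\theta t$ in $B_{2r}$.
\end{lemma}

\begin{proof}
Let $N=\lceil2C_1\cD\rceil$ and $\theta=\sigma^N/8$. If $\inf_{B_{2r}}v\le\theta t$, then Theorem \ref{thm-abp} applies at each of the levels $t,\sigma t,\dots,\sigma^Nt$. The corresponding layers are disjoint, so
$$\frac{N+1}2|B_r|\le C_1\sum_{j=0}^N|\{\sigma^{j+1}t\le v<\sigma^jt\}\cap B_{7r}|\le C_1|B_{7r}|\le C_1\cD|B_r|.$$
This contradicts the choice of $N$.
\end{proof}

\section{Harnack inequality}\label{sec-harnack}

\begin{proof}[Proof of Theorems \ref{thm-1} and \ref{thm-2}]
Fix $k>R^{\frac p{p-1}}C_0^{\frac1{p-1}}$ and let $v=u+k$. By Lemma \ref{lem-class}, $v\in\cS(B_{2R}(z_0))$. Define universal constants $\alpha>0$ and $\mu\in(0,1)$ by
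$$2^{-\alpha}=\theta,\qquad(1-\mu)^{-\alpha}=1+\theta/4.$$
Let $z\in B_R(z_0)$, $s=R/10$ and $\delta=1-d_z/s$. Choose a point $x_0$ where $\delta^\alpha v$ attains its maximum over $\overline B_s(z)$, and write $\delta_0=\delta(x_0)\in(0,1]$ and $H=v(x_0)$. We claim that
\begin{equation}\label{eq-claim}
\delta_0^\alpha H\le C_2\,v(z),\qquad C_2:=\max\{4/\theta,\ 2(16/\mu)^\alpha\}.
\end{equation}

If $\theta H/4\le k$, the claim follows from $v(z)\ge k$. Assume therefore that $\theta H/4>k$, and put $r=\mu\delta_0s/8$. In $B_{8r}(x_0)$ we have $\delta\ge(1-\mu)\delta_0$, and hence $v\le(1+\theta/4)H$ by the choice of $x_0$. The function
$$\tilde v=(1+\theta/2)H-v$$
thus exceeds $k$ in $B_{8r}(x_0)$, and it belongs to $\cS(B_{8r}(x_0))$ by Lemma \ref{lem-class}. Since $\tilde v(x_0)=\theta H/2$, Lemma \ref{lem-growth} shows that $\{\tilde v>H/2\}$ fills less than half of $B_r(x_0)$. On the rest of this ball $v>H/2$.

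Choose $j\ge1$ with $s<2^jr\le2s$. Apply Lemma \ref{lem-growth} to $v$ successively on the balls with center $x_0$ and radii $r,2r,\dots,2^{j-1}r$. This is allowed because $8\cdot2^{j-1}r\le8s<R$ and $B_{8s}(x_0)\subset B_{2R}(z_0)$. We obtain $v>\theta^jH/2$ in $B_{2^jr}(x_0)$. This ball contains $z$, so
$$v(z)>2^{-j\alpha}\frac H2\ge\Big(\frac r{2s}\Big)^\alpha\frac H2=\frac12\Big(\frac\mu{16}\Big)^\alpha\delta_0^\alpha H,$$
which proves \eqref{eq-claim}.

As $\delta\ge1/2$ in $B_{s/2}(z)$, it follows from \eqref{eq-claim} that
$$\sup_{B_{R/20}(z)}v\le2^\alpha C_2\,v(z)\qquad\text{for every }z\in B_R(z_0).$$
Any two points of $B_R(z_0)$ are joined inside this ball, through $z_0$, by a path of length less than $2R$. Cutting the path into $40$ equal pieces gives
$$\sup_{B_R(z_0)}u\le(2^\alpha C_2)^{40}\Big(\inf_{B_R(z_0)}u+k\Big).$$
Both theorems follow on letting $k$ decrease to $R^{\frac p{p-1}}C_0^{\frac1{p-1}}$.
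\end{proof}

\end{document}
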